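\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionM}{Assumption M}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Div}{\operatorname{div}}

\title{Invariant transport of infinitely divisible random measures\\ with arbitrary L\'evy measure}
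\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study translation-invariant transports of Lebesgue measure onto a stationary infinitely divisible random measure on $\Rd$ with unit intensity. First, for every concave cost, we express the optimal mean cost through the L\'evy measure, up to a factor depending only on $d$. In particular, a Poisson cluster measure admits a transport with finite mean distance if and only if its clusters have finite mean Born--Infeld energy. Secondly, for L\'evy bases and every $p>0$, we give an explicit necessary and sufficient condition for a transport with finite $p$th moment. For $d\ge3$, a finite mean is attainable exactly when the L\'evy measure has a moment of order $d/(d-1)$.
\end{abstract}

\section{Introduction}

We ask how far mass must be moved when Lebesgue measure is rearranged, in a translation-invariant way, into a stationary infinitely divisible random measure
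\begin{equation}\label{eq:intro}
	\Lambda=b\,\Leb+\sum_i\mu_i
\end{equation}
on $\Rd$. Here $b\ge0$, the $\mu_i$ form a stationary Poisson process of measures, and $\Lambda$ has intensity one. The class contains compound Poisson processes, the gamma measure, Poisson cluster processes, shot-noise measures and Poisson processes of flats. The quantity of interest is the distance $X$ travelled by the mass at a typical point. It is also the length of a random shift that turns $\Lambda$ into its Palm version; see \cite{HP,LT}.

For the Poisson process, $\EE X^{d/2}$ is always infinite when $d\le2$, while all moments can be made finite when $d\ge3$; see \cite{Liggett,HL,HP,HS,MT}. The existence and uniqueness theory for optimal invariant transports in \cite{HS,Huesmann} rests on the hypothesis that some transport has finite mean cost. As far as we know, it has not been determined when this hypothesis holds in the class \eqref{eq:intro}, not even for a compound Poisson process and the cost $X$. We settle the question for all concave costs and, in the case of L\'evy bases, for all power costs.

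Our first group of results deals with concave costs. We define a function $\Psi$ through a deterministic variational problem for the L\'evy measure, and prove that every transport satisfies the first, and one transport also the second, of the inequalities
\begin{equation}\label{eq:introbounds}
	c_d\,\Psi(r)\le \EE\min\{X,r\}\le 8\,\Psi(r),\qquad r>0 .
\end{equation}
This gives the optimal value of every concave cost up to a factor depending only on $d$. If the $\mu_i$ are finite, the variational problem splits into one problem per cluster. A finite mean distance is then attainable if and only if the clusters have finite mean energy in the nonlinear electrostatics of Born and Infeld \cite{BI}. For a L\'evy basis with L\'evy measure $\rho$ in dimension $d\ge3$, the outcome is that the smallest value of $\EE X$ is of order
\begin{equation}\label{eq:intromean}
	\Bigl(\int_0^\infty m^{d/(d-1)}\rho(\dd m)\Bigr)^{(d-1)/d}.
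\end{equation}

The earlier work closest to \eqref{eq:introbounds} and \eqref{eq:intromean} is \cite{Huesmann}, which extends the cost estimates of \cite{HS} to compound Poisson processes and obtains the optimal tail for exponential weights. For general stationary point processes, the cost is bounded in \cite{LY,BDG,HLe} by means of the pair correlation measure, the number variance or the Coulomb energy. These quantities presuppose second moments, which are not assumed here. In finite volume, the classical result is the matching theorem of \cite{AKT}, and the weighted empirical measures of importance sampling are treated in \cite{CG}. Expected suprema of general infinitely divisible processes are characterized through chaining in \cite{BM}. The description \eqref{eq:introbounds} is specific to transport and involves no chaining.

Our second group of results gives, for L\'evy bases and every $p>0$, a necessary and sufficient condition for the existence of a transport with $\EE X^p<\infty$. For $d\ge3$ there are four regimes. They reveal a discontinuous phase transition: if $\rho$ has a regularly varying tail of index $\alpha>1$, the supremum of the attainable $p$ is
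\begin{equation}\label{eq:introjump}
	d(1-1/\alpha)\quad\text{for }\alpha<\frac{d}{d-1},
	\qquad\qquad
	d(\alpha-1)\quad\text{for }\alpha>\frac{d}{d-1},
\end{equation}
and so it jumps from $1$ to $d/(d-1)$.

The main point of the proofs is the lower bound in \eqref{eq:introbounds}. As in the proofs of the matching lower bound in \cite{AST,BL}, we turn a linear random potential into a Lipschitz test function. In those papers the error caused by the modification is controlled by moment estimates for the random measure, and such estimates are not available to us. We choose instead a modification that is monotone in the Poisson process. By the Mecke equation, the event on which the potential is modified then makes a non-negative contribution and can be discarded. The upper bound combines duality on the space of measures with a doubling argument, which shows that one transport is nearly optimal for all concave costs at once.

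Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:shift} collects results on shift-couplings that hold for any stationary random measure, and \eqref{eq:introbounds} is proved in Section~\ref{sec:mean}. The energy of a cluster is analysed in Section~\ref{sec:energy}, and the moment criteria are proved in Section~\ref{sec:moments}.

\section{Definitions and main results}\label{sec:main}

We begin with some notation. The closed ball of radius $t$ about the origin is $B(t)$, the volume of $B(1)$ is $\omega_d$, and $U=[0,1]^d$. We write $s\wedge t$ and $s\vee t$ for minimum and maximum, $t_+=t\vee0$, and $d^*=d/(d-1)$, with $d^*=\infty$ for $d=1$. The relation $\asymp_d$ means that each side is at most a constant depending only on $d$ times the other. Such constants are denoted by $c_d$ and $C_d$.

Let $\MM$ be the Polish space of locally finite measures on $\Rd$ with the vague topology. The shifts $\theta_x\mu=\mu(\,\cdot+x)$ act continuously on $\MM$. Throughout, $\Lambda$ is a stationary random measure with $\EE\Lambda(U)=1$.

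\begin{definition}
A \emph{transport} for $\Lambda$ is a Markov kernel $\tau$ from $\MM$ to $\Rd$ such that, almost surely,
\begin{equation}\label{eq:transport}
	\int_\Rd\int_\Rd \I\{x+z\in\cdot\,\}\,\tau(\theta_x\Lambda,\dd z)\,\dd x=\Lambda .
\end{equation}
We let $T$ have conditional distribution $\tau(\Lambda,\cdot)$ and call $X=|T|$ the \emph{transport distance}.
\end{definition}

Thus $\tau(\theta_x\Lambda,\cdot)$ is the distribution of the displacement of the mass at $x$. Stationary couplings that use additional randomness give nothing more, since that randomness can be averaged out without changing the law of $X$.

A \emph{concave cost} is a continuous, non-decreasing, concave function $\vartheta$ on $[0,\infty)$ with $\vartheta(0)=0$. It has the representation
\begin{equation}\label{eq:concave}
	\vartheta(t)=\int_{(0,\infty]}(t\wedge r)\,\eta_\vartheta(\dd r),
\end{equation}
where $\eta_\vartheta=-\vartheta''$ on $(0,\infty)$ and $\eta_\vartheta(\{\infty\})=\vartheta'(\infty)$. Our first result needs no structure beyond stationarity.

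\begin{theorem}\label{thm:simultaneous}
If $\Lambda$ admits a transport, then it admits one whose distance $X$ satisfies
\[
	\EE\vartheta(X)\le8\,\EE\vartheta(X')
\]
for all concave costs $\vartheta$ and the distances $X'$ of all transports for $\Lambda$.
\end{theorem}

The remaining results concern infinitely divisible measures, which we describe as follows.

\begin{assumptionM}
The $\sigma$-finite standard Borel space $(\Sp,\nu)$ carries a measurable, measure-preserving action $(\theta_x)_{x\in\Rd}$, and $s\mapsto\mu_s$ is a measurable map into $\MM$ with $\mu_{\theta_xs}=\theta_x\mu_s$. With $N$ a Poisson process of intensity $\nu$,
\[
	\Lambda=b\,\Leb+\int_\Sp\mu_s\,N(\dd s),
	\qquad\text{where } b\ge0 \text{ and } b+\int_\Sp\mu_s(U)\,\nu(\dd s)=1 .
\]
\end{assumptionM}

Every stationary infinitely divisible random measure with unit intensity is of this form, with $\Sp=\MM\setminus\{0\}$ and $\nu$ its L\'evy measure; see \cite[Chapter~3]{Kallenberg}.

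For a bounded measurable function $h$ on $\Sp$ put
\[
	\langle h\rangle=\int_\Sp\int_U h(\theta_xs)\,\mu_s(\dd x)\,\nu(\dd s),
	\qquad
	\|h\|_*=\sup_s|h(s)|\vee\|h\|_{L^2(\nu)} .
\]
For $0<r<\infty$, let $\HH_r$ consist of the $h$ with $\|h\|_*\le r$ and $\|h\circ\theta_x-h\|_*\le|x|$ for all $x\in\Rd$. Define
\[
	\Psi(r)=\sup_{h\in\HH_r}\langle h\rangle,\qquad \Psi(\infty)=\sup_{r<\infty}\Psi(r).
\]

\begin{theorem}\label{thm:main}
Let Assumption~M hold. There is $c_d>0$ such that every transport satisfies
\begin{equation}\label{eq:lower}
	\EE(X\wedge r)\ge c_d\,\Psi(r)\qquad\text{for all }0<r\le\infty .
\end{equation}
A transport exists if and only if $\Psi(r)=o(r)$ as $r\to\infty$. In that case there is one with
\begin{equation}\label{eq:upper}
	\EE(X\wedge r)\le8\,\Psi(r)\qquad\text{for all }0<r\le\infty ,
\end{equation}
and for every concave cost $\vartheta$,
\[
	\inf_\tau\EE\vartheta(X)\asymp_d\int_{(0,\infty]}\Psi(r)\,\eta_\vartheta(\dd r).
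\]
\end{theorem}

We evaluate $\Psi$ under two further assumptions. The total mass of a finite measure $\mu$ is denoted by $\|\mu\|$.

\begin{assumption}\label{ass:cluster}
The measure $\Lambda$ is a Poisson cluster measure. That is, $\Gamma\neq0$ is a $\sigma$-finite measure on the set $\MM_f$ of finite non-zero measures, and Assumption~M holds with
\[
	\Sp=\Rd\times\MM_f,\qquad \nu=\Leb\otimes\Gamma,\qquad
	\theta_x(y,\mu)=(y-x,\mu),\qquad \mu_{(y,\mu)}=\mu(\,\cdot-y).
\]
In particular, $b+\int\|\mu\|\,\Gamma(\dd\mu)=1$.
\end{assumption}

For $0<r\le\infty$, let $\LL_r$ be the set of compactly supported $1$-Lipschitz functions $g$ on $\Rd$ with $0\le g\le r$. The \emph{energy} of a finite measure $\mu$ is
\[
	\En_r(\mu)=\sup_{g\in\LL_r}\Bigl(\int g\,\dd\mu-I_r(g)\Bigr),
	\qquad
	I_r(g)=\int_\Rd\bigl(|\nabla g|^2+r^{-2}g^2\bigr)\,\dd x .
\]
Without the Lipschitz constraint, $\En_\infty$ would be a multiple of the Coulomb energy. If $|\nabla g|^2$ is replaced by $1-\sqrt{1-|\nabla g|^2}$, then $\En_\infty$ changes by a factor of at most $2$ and becomes the electrostatic energy of Born and Infeld \cite{BI}.

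\begin{theorem}\label{thm:cluster}
Under Assumption~\ref{ass:cluster} a transport exists, and for $0<r<\infty$,
\[
	\lambda(r)\le\Psi(r)\le(d+2)\lambda(r),
	\qquad\text{where}\quad
	\lambda(r)=\inf\Bigl\{\lambda>0:\int\En_r(\mu/\lambda)\,\Gamma(\dd\mu)\le1\Bigr\}.
\]
There is a transport with $\EE X<\infty$ if and only if
\begin{equation}\label{eq:BI}
	\int\En_\infty(\mu)\,\Gamma(\dd\mu)<\infty .
\end{equation}
Condition \eqref{eq:BI} always fails for $d\le2$.
\end{theorem}

\begin{example}
Let $d\ge3$, and suppose that clusters of mass $m$ occur with intensity $\rho(\dd m)$. If the cluster of mass $m$ is $m\kappa$ for a fixed probability measure $\kappa$, then $\Lambda$ is a shot noise. If it is Lebesgue measure on $m^{1/d}K$ for a bounded set $K$ of unit volume, then $\Lambda$ is a germ--grain measure. In both cases Lemma~\ref{lem:energy} shows that \eqref{eq:BI} is equivalent to $\int m^{d^*}\rho(\dd m)<\infty$.
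\end{example}

\begin{assumption}\label{ass:basis}
The measure $\Lambda$ is a non-negative L\'evy basis,
\[
	\Lambda=b\,\Leb+\sum_im_i\delta_{x_i},
\]
where the $(x_i,m_i)$ form a Poisson process $N$ on $\Rd\times(0,\infty)$ with intensity $\nu=\Leb\otimes\rho$. Here $b\ge0$, $\rho\ne0$ and $b+\int m\,\rho(\dd m)=1$.
\end{assumption}

This is Assumption~\ref{ass:cluster} with clusters $m\delta_0$. Let $\varphi_d(t)=t$ for $t\ge1$, and for $0<t\le1$ let
\[
	\varphi_1(t)=t^2,\qquad \varphi_2(t)=t^2\log(\e/t),\qquad \varphi_d(t)=t^{d^*}\quad(d\ge3).
\]
The function $G_d(a)=\int\varphi_d(m/a)\,\rho(\dd m)$ decreases continuously and strictly from $\infty$ to $0$. We define norming constants $a_d(v)$, $v>0$, by
\[
	v\,G_d\bigl(a_d(v)\bigr)=1 .
\]

\begin{theorem}\label{thm:basis}
Under Assumption~\ref{ass:basis},
\[
	\Psi(r)\asymp_d r^{1-d}a_d(r^d)\qquad\text{for all }0<r<\infty .
\]
If $d\ge3$, then
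\[
	\inf_\tau\EE X\asymp_d\Bigl(\int_0^\infty m^{d^*}\rho(\dd m)\Bigr)^{1/d^*}.
\]
\end{theorem}

\begin{example}
Suppose that $\rho((t,\infty))$ is of order $t^{-\alpha}$ as $t\to\infty$, where $\alpha>1$. Estimating $G_d$ gives the following orders of $\Psi(r)$ as $r\to\infty$:
\[
\begin{array}{c|ccc}
 & \alpha<2\wedge d^* & \alpha=2\wedge d^* & \alpha>2\wedge d^*\\ \hline
d=1 & r^{1/\alpha} & (r\log r)^{1/2} & r^{1/2}\\
d=2 & r^{2/\alpha-1} & \log r & (\log r)^{1/2}\\
d\ge3 & r^{1-d+d/\alpha} & (\log r)^{1-1/d} & 1
\end{array}
\]
The last column is the familiar Poisson behavior, with the rate of \cite{AKT} in the plane. The middle column shows that a logarithmic correction occurs in every dimension.
\end{example}

Theorem~\ref{thm:main} applies just as well when the measures $\mu_s$ are infinite.

\begin{corollary}\label{cor:flats}
Let $1\le k<d$. Consider a stationary Poisson process of flats of codimension $k$, with arbitrary directional distribution and with weights independent of the directions. Suppose that weight $m$ occurs with intensity $\rho(\dd m)$, where $\int m\,\rho(\dd m)=1$, and let $\Lambda$ be the weighted sum of the volume measures of the flats. Then a transport exists, and $\Psi(r)\asymp_d r^{1-k}a_k(r^k)$.
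\end{corollary}

Our last theorem covers all power costs, concave or not.

\begin{theorem}\label{thm:moments}
Let Assumption~\ref{ass:basis} hold and let $p>0$. If $d\le2$ and $p\ge d/2$, then every transport has $\EE X^p=\infty$. In all other cases, a transport with $\EE X^p<\infty$ exists if and only if
\begin{align}
	\int_1^\infty\rho((t,\infty))^{1-p/d}\,\dd t&<\infty &&\text{when }p<1,\label{eq:m1}\\
	\int_1^\infty m^{d^*}\,\rho(\dd m)&<\infty &&\text{when }1\le p<d^*,\label{eq:m2}\\
	\int_1^\infty m^{d^*}\log m\,\rho(\dd m)&<\infty &&\text{when }p=d^*,\label{eq:m3}\\
	\int_1^\infty m^{1+p/d}\,\rho(\dd m)&<\infty &&\text{when }p>d^*.\label{eq:m4}
\end{align}
\end{theorem}

\begin{example}
Let $d\ge3$. For a regularly varying tail the theorem gives \eqref{eq:introjump}. At the critical index, take $\rho((t,\infty))\sim t^{-d^*}(\log t)^{-\beta}$. A finite mean is attainable exactly when $\beta>1$, and then so is every moment of order less than $d^*$. Condition \eqref{eq:m1} with $p=1$ would require $\beta>d^*$. The criterion for the mean is therefore strictly weaker than the limiting form of the criteria for $p<1$.
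\end{example}

\begin{example}
The optimal quadratic cost is finite exactly when $d\ge3$ and $\int_1^\infty m^{1+2/d}\rho(\dd m)<\infty$. For these L\'evy bases, the main theorem of \cite{Huesmann} shows that the optimal coupling is unique and induced by a map.
\end{example}

\section{Results for shift-couplings}\label{sec:shift}

Infinite divisibility plays no role in this section. Let $P$ be the law of $\Lambda$, and let $P^0$ be its Palm distribution,
\[
	\int f\,\dd P^0=\EE\int_Uf(\theta_x\Lambda)\,\Lambda(\dd x).
\]
On $\MM$ we use the orbit distance
\[
	D(\mu,\mu')=\inf\{|z|:\theta_z\mu=\mu'\}\in[0,\infty].
\]
It is symmetric and satisfies the triangle inequality. Since the action is jointly continuous and balls in $\Rd$ are compact, $D$ is lower semi-continuous, and the infimum is attained when it is finite.

The first lemma is the correspondence between transports and shift-couplings from \cite{HP,LT}, in the form needed here.

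\begin{lemma}\label{lem:shift}
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $\tau$ be a transport, and let $(f_x)_{x\in\Rd}$ be a bounded measurable field, jointly stationary with $\Lambda$. If $T$ has conditional distribution $\tau(\Lambda,\cdot)$ given $\Lambda$ and the field, then
\[
	\EE f_T=\EE\int_Uf_x\,\Lambda(\dd x).
\]
In particular, $\theta_T\Lambda$ has law $P^0$.
\item If $\pi$ is a coupling of $P$ and $P^0$ with $\pi(D<\infty)=1$, then there is a transport whose distance has the law of $D$ under $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:transport} and joint stationarity,
\[
	\EE\int_Uf_y\,\Lambda(\dd y)
	=\int_\Rd\EE\int\I_U(x+z)f_{x+z}\,\tau(\theta_x\Lambda,\dd z)\,\dd x
	=\int_\Rd\EE\bigl[\I_U(x+T)f_T\bigr]\,\dd x=\EE f_T .
\]
This is (i).

For (ii), let $(\Lambda,\Lambda^0)$ have law $\pi$. The points $z$ with $\theta_z\Lambda=\Lambda^0$ and $|z|=D(\Lambda,\Lambda^0)$ form a non-empty compact set, and we select $T$ measurably from it. Let $\tau(\Lambda,\cdot)$ be the conditional law of $T$ given $\Lambda$, and let $\Lambda^*$ be the left-hand side of \eqref{eq:transport}. For measurable $H\ge0$, stationarity and the refined Campbell theorem give
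\[
	\EE\int H(y,\theta_y\Lambda)\,\Lambda^*(\dd y)
	=\int_\Rd\EE H(x+T,\theta_T\Lambda)\,\dd x
	=\int_\Rd\int H(y,\mu)\,P^0(\dd\mu)\,\dd y
	=\EE\int H(y,\theta_y\Lambda)\,\Lambda(\dd y).
\]
Take $H(y,\mu)=\I_A(y)F(\theta_{-y}\mu)$ with arbitrary measurable $F\ge0$. Since $\Lambda^*$ is a function of $\Lambda$, we get $\Lambda^*(A)=\Lambda(A)$ almost surely for each bounded Borel set $A$. Hence $\Lambda^*=\Lambda$ almost surely.
\end{proof}

We shall use Kantorovich duality in the following form \cite[Theorems~4.1 and~5.10]{Villani}. Let $P_0,P_1$ be finite measures of equal mass on a Polish space, and let $c$ be a lower semi-continuous cost with values in $[0,\infty]$. The couplings $\pi$ of $P_0$ and $P_1$ form a weakly compact set on which $\int c\,\dd\pi$ is lower semi-continuous. The minimum of this integral equals the supremum of $\int\psi_1\,\dd P_1-\int\psi_0\,\dd P_0$ over bounded continuous functions with $\psi_1(\mu')-\psi_0(\mu)\le c(\mu,\mu')$.

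For $0<r<\infty$, let $\FF_r$ be the set of Borel functions $f:\MM\to[0,r]$ such that $|f(\theta_x\mu)-f(\mu)|\le|x|$ for all $x$ and $\mu$.

\begin{lemma}\label{lem:dual}
For finite measures $P_0,P_1$ on $\MM$ of equal mass,
\[
	\min_\pi\int(D\wedge r)\,\dd\pi=\sup_{f\in\FF_r}\int f\,\dd(P_1-P_0),
\]
the minimum being over the couplings of $P_0$ and $P_1$.
\end{lemma}

\begin{proof}
Each $f\in\FF_r$ satisfies $f(\mu')-f(\mu)\le D(\mu,\mu')\wedge r$, which gives one inequality. Conversely, let $\psi_0,\psi_1$ be bounded and continuous with $\psi_1(\mu')-\psi_0(\mu)\le D(\mu,\mu')\wedge r$. After adding a constant to both, $\inf\psi_0=0$. The function
\[
	f(\mu)=r\wedge\inf_{x\in\Rd}\bigl(\psi_0(\theta_x\mu)+|x|\bigr)
\]
is upper semi-continuous, belongs to $\FF_r$, and satisfies $\psi_1\le f\le\psi_0$.
\end{proof}

From now on, $W(r)$ denotes the minimum in Lemma~\ref{lem:dual} for the pair $P,P^0$. The function $W$ is concave and non-decreasing, and $W(r)\le r$. The next proof is a doubling scheme of a kind familiar from online algorithms \cite{CK}. Simultaneous approximation for all concave costs has been studied in network design; see \cite{GE}.

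\begin{lemma}\label{lem:doubling}
There is a coupling $\pi$ of $P$ and $P^0$ such that
\begin{equation}\label{eq:eight}
	\int(D\wedge r)\,\dd\pi\le8W(r)
\end{equation}
for all $0<r<\infty$. If $W(r)=o(r)$ as $r\to\infty$, there is a transport with $\EE(X\wedge r)\le8W(r)$ for all such $r$.
\end{lemma}

\begin{proof}
The couplings that satisfy \eqref{eq:eight} for all $r\in[2^{-n},2^n]$ form a decreasing sequence of compact sets. It suffices to show that each of these sets is non-empty.

Fix $n$ and put $r_n=2^n$. By concavity and continuity we can choose $r_{n-1},\dots,r_0$ in turn such that
\[
	W(r_{i-1})=W(r_i)/4,\qquad r_{i-1}\le r_i/4 .
\]
Then $r_0\le2^{-n}$. We build $\pi$ in steps $i=0,\dots,n$. In step $i$, take a coupling of the parts of $P$ and $P^0$ not yet used that is optimal for the cost $D\wedge r_i$, and keep only its restriction $\pi_i$ to $\{D<r_i\}$. Let $\varepsilon_i$ be the mass still unused after step $i$, and put
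\[
	S_i=\int D\,\dd(\pi_0+\dots+\pi_i),\qquad S_{-1}=0 .
\]
The difference of the two measures coupled in step $i$ is $P^0-P$ minus the difference of the marginals of $\pi_0+\dots+\pi_{i-1}$. By Lemma~\ref{lem:dual}, the optimal cost in this step is therefore at most $W(r_i)+S_{i-1}$. That cost equals $S_i-S_{i-1}+r_i\varepsilon_i$, so
\[
	S_i+r_i\varepsilon_i\le W(r_i)+2S_{i-1}.
\]
Induction gives $S_i+r_i\varepsilon_i\le2W(r_i)$. After step $n$, couple the remaining masses arbitrarily. For $r\in[r_{i-1},r_i]$ the resulting coupling satisfies
\[
	\int(D\wedge r)\,\dd\pi\le S_i+r_i\varepsilon_i\le2W(r_i)=8W(r_{i-1})\le8W(r).
\]
This proves the first claim. Since \eqref{eq:eight} implies $\pi(D=\infty)\le8W(r)/r$, the second follows from Lemma~\ref{lem:shift}(ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:simultaneous}]
Let $T'$ be the displacement of any transport. By Lemma~\ref{lem:shift}(i), the pair $(\Lambda,\theta_{T'}\Lambda)$ couples $P$ and $P^0$ with $D\le X'$. Hence $W(r)\le\EE(X'\wedge r)=o(r)$. The transport from Lemma~\ref{lem:doubling} thus satisfies $\EE(X\wedge r)\le8\,\EE(X'\wedge r)$ for all finite $r$, and for $r=\infty$ by monotone convergence. Now integrate with respect to $\eta_\vartheta$.
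\end{proof}

\section{The truncated mean}\label{sec:mean}

Here Assumption~M is in force. For a configuration $\xi$ on $\Sp$, let $\theta_x\xi$ be its image under $\theta_x$. For a bounded measurable function $\Phi$ of configurations, put
\[
	h_\Phi(s)=\EE\Phi(N+\delta_s)-\EE\Phi(N).
\]
Our basic tool is the Mecke equation \cite[Theorem~4.1]{LP}, which states that
\[
	\EE\int H(s,N)\,N(\dd s)=\int\EE H(s,N+\delta_s)\,\nu(\dd s)
\]
for measurable $H\ge0$.

\begin{lemma}\label{lem:mecke}
For every bounded measurable $\Phi$,
\[
	\EE\int_U\Phi(\theta_xN)\,\Lambda(\dd x)-\EE\Phi(N)=\langle h_\Phi\rangle
	\qquad\text{and}\qquad
	\int h_\Phi^2\,\dd\nu\le\Var\Phi(N).
\]
\end{lemma}

\begin{proof}
As $\theta_xN$ has the law of $N$, the Mecke equation gives
\[
	\EE\int_U\Phi(\theta_xN)\,\Lambda(\dd x)
	=b\,\EE\Phi(N)+\int_\Sp\int_U\EE\Phi(N+\delta_{\theta_xs})\,\mu_s(\dd x)\,\nu(\dd s).
\]
The identity follows because $b+\langle1\rangle=1$.

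For the inequality, let $g=h_\Phi\I_A$ with $\nu(A)<\infty$. By the Mecke equation, the covariance of $\Phi(N)$ and $\int g\,\dd N$ is $\int_Ah_\Phi^2\,\dd\nu$. This is also the variance of $\int g\,\dd N$. Apply the Cauchy--Schwarz inequality and let $A$ increase to $\Sp$.
\end{proof}

\begin{lemma}\label{lem:WPsi}
For all $0<r<\infty$ we have $W(r)\le\Psi(r)$.
\end{lemma}

\begin{proof}
Let $f\in\FF_r$ and $h(s)=\EE f(\Lambda+\mu_s)-\EE f(\Lambda)$. Then $|h|\le r$. Lemma~\ref{lem:mecke}, applied to the functional $f(\Lambda)$ of $N$, shows that $\int f\,\dd(P^0-P)=\langle h\rangle$ and $\|h\|_{L^2(\nu)}\le r$.

By stationarity of $\Lambda$,
\[
	h(\theta_xs)-h(s)=\EE\bigl[f(\theta_x(\Lambda+\mu_s))-f(\Lambda+\mu_s)\bigr],
\]
which is at most $|x|$ in absolute value. It also equals $h_\Phi(s)$ for the centered functional $\Phi(N)=f(\theta_x\Lambda)-f(\Lambda)$, whose variance is at most $|x|^2$. Hence $h\in\HH_r$, and Lemma~\ref{lem:dual} concludes the proof.
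\end{proof}

For the lower bound we need to know that a potential generated by $h\in\HH_r$ has a fair chance of lying below a cone with apex on its graph. The slope of the cone must not depend on $r$ or $\nu$.

\begin{lemma}\label{lem:contact}
There is $L=L(d)\ge6$ with the following property. Let $h_0\in\HH_r$, $\epsilon>0$ and $h=(|h_0|-\epsilon)_+$. Then $h\in\HH_r\cap L^1(\nu)$, and the field
\[
	u(x)=\int_\Sp h(\theta_xs)\,N(\dd s)-\int_\Sp h\,\dd\nu
\]
satisfies
\begin{equation}\label{eq:contact}
	\PP\bigl(|u(0)|\le2r\text{ and }u(y)\le u(0)+L|y|\text{ for all }y\in\Rd\bigr)\ge\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto(|t|-\epsilon)_+$ is $1$-Lipschitz and vanishes at $0$, so $h\in\HH_r$. Cover a given ball by finitely many balls $x_j+B(\epsilon/2)$. If $h(\theta_xs)>0$ for some $x$ in the given ball, then $|h_0(\theta_{x_j}s)|>\epsilon/2$ for some $j$. These $s$ form a set of finite measure, because $h_0\in L^2(\nu)$. Thus $h$ is integrable, and $u$ is almost surely locally a finite sum of Lipschitz functions. By Rademacher's theorem and stationarity, $u$ is almost surely differentiable at $0$.

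For $x\ne0$, the function $g=(h\circ\theta_x-h)/|x|$ satisfies $|g|\le1$, $\int g^2\,\dd\nu\le1$ and $\int g\,\dd\nu=0$. Since $\e^t-1-t\le t^2$ for $|t|\le1$,
\[
	\EE\exp\Bigl(\pm\frac{u(x)-u(0)}{|x|}\Bigr)=\exp\int\bigl(\e^{\pm g}-1\mp g\bigr)\,\dd\nu\le\e .
\]
Letting $x\to0$ along the coordinate axes and using Fatou's lemma, we obtain $\EE|\nabla u(0)|^{d+1}\le C_d$.

Now put
\[
	M=\sup_{t>0}\frac1{\omega_dt^d}\int_{B(t)}|\nabla u(x)|^{d+1}\,\dd x .
\]
Morrey's inequality \cite[Section~5.6]{Evans} gives $|u(y)-u(0)|\le C_d\,|y|\,M^{1/(d+1)}$ for all $y$. Wiener's maximal inequality for stationary fields \cite{Wiener} gives $\PP(M>t)\le C_d\,t^{-1}\EE|\nabla u(0)|^{d+1}$. So for $L$ large enough in terms of $d$, the second condition in \eqref{eq:contact} fails with probability at most $1/4$. The first fails with probability at most $1/4$, as $u(0)$ is centered with variance at most $r^2$.
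\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By monotone convergence it is enough to prove \eqref{eq:lower} and \eqref{eq:upper} for finite $r$.

Let $h_0$, $\epsilon$, $h$ and $L$ be as in Lemma~\ref{lem:contact}. For a configuration $\xi$ put $u_\xi(y)=\int h(\theta_ys)\,\xi(\dd s)-\int h\,\dd\nu$, and define
\[
	\Phi(\xi)=\Bigl[\,\sup_{y\in\Rd}\Bigl(\frac{u_\xi(y)}L-|y|\Bigr)\Bigr]_r,
	\qquad\text{where } [t]_r=\Bigl(-\frac r2\Bigr)\vee\Bigl(t\wedge\frac r2\Bigr).
\]
As $u_\xi$ is lower semi-continuous, the supremum may be taken over rational $y$, and $\Phi$ is measurable.

The field
\[
	\Phi(\theta_xN)=\Bigl[\,\sup_{y\in\Rd}\Bigl(\frac{u(y)}L-|y-x|\Bigr)\Bigr]_r
\]
is $1$-Lipschitz in $x$ and takes values in an interval of length $r$. For any transport, Lemmas~\ref{lem:shift}(i) and~\ref{lem:mecke} therefore give
\begin{equation}\label{eq:test}
	\EE(X\wedge r)\ge\EE\Phi(\theta_TN)-\EE\Phi(N)=\langle h_\Phi\rangle .
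\end{equation}

Since $h\ge0$, the function $\Phi$ is increasing, so $\Phi(N+\delta_s)\ge\Phi(N)$ always. On the event in \eqref{eq:contact}, the supremum defining $\Phi(N)$ is attained at $y=0$. On the same event, $u(0)$ and $u(0)+h(s)$ are at most $3r\le Lr/2$ in absolute value. Thus, on that event,
\[
	\Phi(N)=\frac{u(0)}L
	\qquad\text{and}\qquad
	\Phi(N+\delta_s)\ge\frac{u(0)+h(s)}L ,
\]
the latter by choosing $y=0$. It follows that $h_\Phi(s)\ge h(s)/(2L)$ for every $s$. As $h\ge h_0-\epsilon$ and $\langle1\rangle\le1$, we conclude from \eqref{eq:test} that
\[
	\EE(X\wedge r)\ge\frac{\langle h_0\rangle-\epsilon}{2L}.
\]
This proves \eqref{eq:lower} with $c_d=1/(2L)$.

If a transport exists, \eqref{eq:lower} shows that $\Psi(r)=o(r)$. Conversely, if $\Psi(r)=o(r)$, then Lemmas~\ref{lem:doubling} and~\ref{lem:WPsi} provide a transport satisfying \eqref{eq:upper}. The statement on concave costs follows from \eqref{eq:concave}.
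\end{proof}

\section{The energy}\label{sec:energy}

We first compute the energy of a point mass, and then relate $\Psi$ to the energies of the clusters. Directly from the definition, $\En_r(\mu)$ increases to $\En_\infty(\mu)$ as $r\to\infty$. Moreover,
\begin{equation}\label{eq:scaling}
	\lambda^{-2}\En_r(\mu)\le\En_r(\mu/\lambda)\le\lambda^{-1}\En_r(\mu)
	\qquad\text{for }\lambda\ge1 ,
\end{equation}
where the first inequality comes from testing with $g/\lambda$.

\begin{lemma}\label{lem:point}
For all $m>0$ and $0<r<\infty$ we have $\En_r(m\delta_0)\asymp_d r^d\varphi_d(m/r^{d-1})$.
\end{lemma}

\begin{proof}
The substitution $g(x)=r\tilde g(x/r)$ shows that $\En_r(m\delta_0)=r^d\En_1(mr^{1-d}\delta_0)$, so we take $r=1$. For $0<s\le1$ put
\[
	k(s)=s\quad(d=1),\qquad k(s)=\frac s{\log(\e/s)}\quad(d=2),\qquad k(s)=s^{d-1}\quad(d\ge3).
\]
We claim that
\begin{equation}\label{eq:capacity}
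	c_d\,s\,k(s)\le\inf\{I_1(g):g\in\LL_1,\ g(0)=s\}\le C_d\,s\,k(s),
\end{equation}
where we may take $c_d\le1\le C_d$. In the three cases, the upper bound is given by the test functions
\[
	s(1-|x|)_+,\qquad
	s\Bigl(1\wedge\frac{(\log(\e/|x|))_+}{\log(\e/s)}\Bigr),\qquad
	(s-|x|)_+ .
\]
For the lower bound, let $\bar g(t)$ be the mean of $g$ over the sphere of radius $t$. The Lipschitz condition gives $\bar g(s/2)\ge s/2$. If $\bar g\ge s/4$ on $[1,2]$, then $\int g^2\ge c_ds^2\ge c_d\,s\,k(s)$. Otherwise $\bar g$ drops by at least $s/4$ within $[s/2,2]$, and the Cauchy--Schwarz inequality yields
\[
	\int|\nabla g|^2\,\dd x\ge d\omega_d\int_{s/2}^2\bar g'(t)^2t^{d-1}\,\dd t
	\ge\frac{d\omega_ds^2}{16}\Bigl(\int_{s/2}^2t^{1-d}\,\dd t\Bigr)^{-1}\ge c_d\,s\,k(s).
\]
This proves \eqref{eq:capacity}.

The function $k$ increases from $0$ to $1$, and $k(s)/s$ is non-decreasing. Let $\sigma=k^{-1}(m\wedge1)$. For $s=\sigma/(2C_d)$ we have $C_dk(s)\le m/2$, so $\En_1(m\delta_0)\ge m\sigma/(4C_d)$. If $\sigma/c_d<s\le1$, then $\sigma<1$ and $c_dk(s)\ge k(\sigma)=m$. Functions with $g(0)=s$ then make no positive contribution, and so $\En_1(m\delta_0)\le m\sigma/c_d$.

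It remains to compare $m\sigma$ with $\varphi_d(m)$. They are equal unless $d=2$ and $m<1$. In that case $\sigma=m\log(\e/\sigma)\ge m$. With $t=\log(\e/m)$, this gives first $\sigma\le mt$ and then $\sigma\ge m(t-\log t)\ge mt/2$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\mu$ be a finite non-zero measure.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For $r<\infty$ we have $\En_r(\mu)\le C_d\,r^d\varphi_d(\|\mu\|/r^{d-1})$.
\item If $d\le2$, then $\En_\infty(\mu)=\infty$.
\item If $d\ge3$, then $\En_\infty(\mu)\le C_d\|\mu\|^{d^*}$. If, in addition, some ball of radius $\|\mu\|^{1/(d-1)}$ carries at least half of the mass of $\mu$, then $\En_\infty(\mu)\ge c_d\|\mu\|^{d^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int g\,\dd\mu\le\|\mu\|\max g$, we have $\En_r(\mu)\le\En_r(\|\mu\|\delta_0)$. Lemma~\ref{lem:point} gives (i), and letting $r\to\infty$ gives the upper bound in (iii).

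For the lower bound in (iii), let the ball have center $x_0$ and radius $\ell$, and take $g(x)=\epsilon(2\ell-|x-x_0|)_+$ with $\epsilon\le1$. Then
\[
	\int g\,\dd\mu-I_\infty(g)\ge\bigl(\epsilon/2-2^d\omega_d\epsilon^2\bigr)\|\mu\|^{d^*},
\]
and we choose $\epsilon$ small.

Finally, let $d\le2$ and fix $s>0$. By \eqref{eq:capacity} and scaling, there are $g_r\in\LL_r$ with $g_r(0)=s$ and $I_r(g_r)\le C_d\,r^{d-1}s\,k(s/r)$. This bound tends to $0$ as $r\to\infty$. Hence $\En_\infty(\mu)\ge(s/2)\mu(B(s/2))$ for every $s$, which proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cluster}]
We identify a function $h$ on $\Sp$ with the family $g_\mu(z)=h(-z,\mu)$. By Fubini's theorem,
\[
	\langle h\rangle=\int\Bigl(\int g_\mu\,\dd\mu\Bigr)\Gamma(\dd\mu).
\]

For the upper bound on $\Psi(r)$ it suffices to consider $h=(|h_0|-\epsilon)_+$ with $h_0\in\HH_r$ and $\epsilon>0$. A square-integrable Lipschitz function on $\Rd$ vanishes at infinity, so $g_\mu\in\LL_r$ for $\Gamma$-almost every $\mu$. Fatou's lemma, applied to difference quotients in the $d$ coordinate directions, gives $\int I_r(g_\mu)\,\Gamma(\dd\mu)\le d+1$. For $\lambda>\lambda(r)$ we thus have
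\[
	\frac{\langle h\rangle}\lambda\le\int\bigl(\En_r(\mu/\lambda)+I_r(g_\mu)\bigr)\,\Gamma(\dd\mu)\le d+2 .
\]

For the lower bound let $0<\lambda<\lambda(r)$, so that $\int\En_r(\mu/\lambda)\,\Gamma(\dd\mu)>1$. The set $\LL_r$ is separable in the norm $\sup|g|+I_r(g)^{1/2}$. Take a dense sequence starting with $0$, and let $g_\mu$ be the first maximizer of $\lambda^{-1}\int g\,\dd\mu-I_r(g)$ among its first $n$ terms. The maximum is non-negative, so
\[
	J=\int I_r(g_\mu)\,\Gamma(\dd\mu)\le r/\lambda<\infty .
\]
For $n$ large, monotone convergence shows that the corresponding $h$ satisfies $\langle h\rangle/\lambda-J>1$. Since $\|g(\,\cdot+x)-g\|_{L^2}\le|x|\,\|\nabla g\|_{L^2}$, the function $h/(1\vee\sqrt J)$ belongs to $\HH_r$. Consequently
\[
	\Psi(r)\ge\frac{\lambda(1+J)}{1\vee\sqrt J}\ge\lambda .
\]

By Lemma~\ref{lem:energy}(i),
\[
	\En_r\Bigl(\frac\mu{\epsilon r}\Bigr)\le C_d\,r^d\varphi_d\Bigl(\frac{\|\mu\|}{\epsilon r^d}\Bigr).
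\]
The right-hand side is at most $C_d\|\mu\|/\epsilon$ and tends to $0$ as $r\to\infty$. Dominated convergence gives $\lambda(r)=o(r)$, so a transport exists by Theorem~\ref{thm:main}.

By the same theorem, a finite mean is attainable if and only if $\lambda(r)$ is bounded. By monotone convergence, this holds if and only if $\int\En_\infty(\mu/\lambda)\,\Gamma(\dd\mu)\le1$ for some $\lambda\ge1$. In view of \eqref{eq:scaling}, that is equivalent to \eqref{eq:BI}. The last assertion follows from Lemma~\ref{lem:energy}(ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:point},
\[
	\int\En_r(m\delta_0/\lambda)\,\rho(\dd m)\asymp_d r^dG_d(\lambda r^{d-1}).
\]
As $\varphi_d(t)/t$ is non-decreasing, $G_d(ta)\le G_d(a)/t$ for $t\ge1$. Hence $\lambda(r)\asymp_d r^{1-d}a_d(r^d)$, and Theorem~\ref{thm:cluster} gives the first claim.

If $d\ge3$, then $r^dG_d(\lambda r^{d-1})$ increases to $\lambda^{-d^*}\int m^{d^*}\rho(\dd m)$ as $r\to\infty$. So $r^{1-d}a_d(r^d)$ increases to $(\int m^{d^*}\rho(\dd m))^{1/d^*}$, and the second claim follows from Theorem~\ref{thm:main}.
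\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:flats}]
Write a weighted flat as $(E,y,m)$, where $E$ is its $k$-dimensional normal space and $y\in E$ is its foot point. The intensity is $\Theta(\dd E)\,\dd y\,\rho(\dd m)$ for a probability measure $\Theta$. The shift $\theta_x$ subtracts from $y$ the orthogonal projection of $x$ on $E$. Therefore
\[
	\langle h\rangle=\iint m\,h(E,0,m)\,\rho(\dd m)\,\Theta(\dd E).
\]
The squared derivatives of $h$ along the projections of the $d$ coordinate vectors add up to $|\nabla_yh|^2$. Identifying each $E$ measurably and isometrically with $\R^k$, we can thus repeat the proof of Theorem~\ref{thm:cluster} with the clusters $m\delta_0$ in $\R^k$. Their energies do not depend on $E$, and the proof of Theorem~\ref{thm:basis} in dimension $k$ gives the result.
\end{proof}

\section{Moment results}\label{sec:moments}

Throughout this section Assumption~\ref{ass:basis} holds. We prove Theorem~\ref{thm:moments} in three lemmas, starting with the concave powers. In this range, sufficient conditions can also be derived from hierarchical constructions like that of \cite{HPPS}.

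\begin{lemma}\label{lem:smallp}
If $0<p<1\wedge(d/2)$, then a transport with $\EE X^p<\infty$ exists if and only if \eqref{eq:m1} holds. If $d=1$, every transport has $\EE X^{1/2}=\infty$.
\end{lemma}

\begin{proof}
Let $0<p<1$ and $q=d/(d-p)>1$. We have $t^p=p(1-p)\int_0^\infty(t\wedge r)r^{p-2}\,\dd r$ and $\Psi(r)\le r$. By Theorems~\ref{thm:main} and~\ref{thm:basis}, with the substitution $v=r^d$, a finite $p$th moment is attainable if and only if
\[
	\int_1^\infty a_d(v)\,v^{-1-1/q}\,\dd v<\infty .
\]
Now $a_d(v)>a$ exactly when $v>1/G_d(a)$. By Fubini's theorem the condition is therefore equivalent to
\begin{equation}\label{eq:Gcondition}
	\int_1^\infty G_d(a)^{1/q}\,\dd a<\infty .
\end{equation}
For $d=1$ and $p=1/2$ we have $q=2$. Then \eqref{eq:Gcondition} fails, because $G_1(a)\ge G_1(1)a^{-2}$ for $a\ge1$.

Assume now that $p<1\wedge(d/2)$, which means that $q<2\wedge d^*$. Since $G_d(a)\ge\rho((a,\infty))$, condition \eqref{eq:Gcondition} implies \eqref{eq:m1}. For the converse, fix $\gamma\in(q,2\wedge d^*)$, so that $\varphi_d(t)\le C(t\wedge t^\gamma)$. Splitting the range of $m$ dyadically, we get for $i\ge0$
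\[
	G_d(2^i)\le C\,2^{-i\gamma}+C\sum_{j\ge0}\rho((2^j,\infty))\bigl(2^{j-i}\wedge2^{\gamma(j-i)}\bigr).
\]
The function $t\mapsto t^{1/q}$ is subadditive, and hence
\[
	\sum_{i\ge0}2^iG_d(2^i)^{1/q}
	\le C+C\sum_{j\ge0}2^j\rho((2^j,\infty))^{1/q}\sum_{n\in\mathbb Z}\bigl(2^{n(1-1/q)}\wedge2^{n(1-\gamma/q)}\bigr).
\]
The last series converges because $1<q<\gamma$. Thus \eqref{eq:m1} implies \eqref{eq:Gcondition}.
\end{proof}

For $d\ge3$, two radii are attached to an atom of mass $m$:
\[
	R(m)=1\vee m^{1/d},\qquad \ell(m)=m^{1/(d-1)} .
\]
For large $m$, the first is the scale needed to spread the atom to bounded density, and the second is the scale at which its Newtonian field becomes bounded. The next proof spreads out the atoms and then moves mass along their Newtonian field. That field is also the basis of the gravitational allocation of \cite{CPPR}. The cost is estimated by a stationary version of the Hopf--Lax argument in \cite{Ledoux}.

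\begin{lemma}\label{lem:sufficient}
Let $d\ge3$ and $p>1$. If the relevant one of the conditions \eqref{eq:m2}--\eqref{eq:m4} holds, then there is a transport with $\EE X^p<\infty$.
\end{lemma}

\begin{proof}
Note that $1+p/d\le d^*$ exactly when $p\le d^*$. So in all three cases, both $\int m^{d^*}\rho(\dd m)$ and $\int mR(m)^p\rho(\dd m)$ are finite. Consider the stationary field
\[
	Z_x=b+\sum_i\frac{m_i}{\omega_dR(m_i)^d}\,\I\{|x-x_i|\le R(m_i)\}.
\]
It has mean one and is a function of $\Lambda$. Let $P'$ be the probability measure on $\MM$ with $\int f\,\dd P'=\EE[f(\Lambda)Z_0]$. By the gluing lemma for couplings, the triangle inequality and Lemma~\ref{lem:shift}(ii), it suffices to couple $P'$ with $P^0$, and $P$ with $P'$, at finite cost $D^p$.

By the Mecke equation, $P^0$ is the mixture of the law of $\Lambda$, with weight $b$, and the laws of $\Lambda+m\delta_0$, with weight $m\rho(\dd m)$. The measure $P'$ is the same mixture with $\Lambda+m\delta_V$ in place of $\Lambda+m\delta_0$, where $V$ is uniform on $B(R(m))$ and independent of $\Lambda$. Since $\theta_{-V}(\Lambda+m\delta_0)$ has the law of $\Lambda+m\delta_V$, we can couple $P'$ and $P^0$ at cost at most $\int mR(m)^p\rho(\dd m)$.

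To compare $P$ and $P'$, let
\[
	g(x,m)=\frac{m\,x}{d\omega_d\,(|x|\vee R(m))^d},
	\qquad\text{so that}\qquad
	\Div_xg(x,m)=\frac m{\omega_dR(m)^d}\,\I\{|x|\le R(m)\}.
\]
We split $g$ according to the set $A=\{(x,m):m>1,\ |x|\le\ell(m)\}$, for which $\nu(A)\le\omega_d\int m^{d^*}\rho(\dd m)<\infty$.

Outside $A$ the function $g$ is bounded. The integral of $|g|^2\I_{A^c}$ in $x$ is at most $Cm^2$ for $m\le1$, and at most $Cm^2\ell(m)^{2-d}=Cm^{d^*}$ for $m>1$. On $A$, integration in polar coordinates gives
\[
	\int_{B(\ell(m))}|g(x,m)|^p\,\dd x\le C
	\begin{cases}
		m^{d^*}, & p<d^*,\\
		m^{d^*}(1+\log m), & p=d^*,\\
		m^{1+p/d}, & p>d^* .
	\end{cases}
\]
The compensated integral
\[
	F_x=\int g(x-y,m)\,(N-\nu)(\dd y,\dd m)
\]
is thus a sum of two terms. One is a centered compound Poisson sum with finite $p$th moment. The other has a bounded square-integrable kernel and hence moments of all orders. So $\EE|F_0|^p<\infty$.

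Take a measurable version of $F$ that is jointly stationary with $\Lambda$. The stochastic Fubini theorem shows that almost surely $\Div F=Z-1$ in the sense of distributions. Let $v$ be a bounded field with a deterministic Lipschitz constant, jointly stationary with $\Lambda$, and let $\chi$ be a smooth probability density with compact support. Test the equation with $\chi v$ and take expectations. The term containing $\nabla\chi$ vanishes by stationarity, and we obtain
\begin{equation}\label{eq:parts}
	\EE\bigl[v(0)(Z_0-1)\bigr]=-\EE\bigl[\nabla v(0)\cdot F_0\bigr].
\end{equation}

Now let $\psi_0,\psi_1$ be bounded and continuous with $\psi_1(\mu')-\psi_0(\mu)\le D(\mu,\mu')^p/p$. Put $p'=p/(p-1)$ and
\[
	v_t(x)=\inf_{y\in\Rd}\Bigl(\psi_0(\theta_y\Lambda)+\frac{|x-y|^p}{p\,t^{p-1}}\Bigr),\qquad0<t\le1 .
\]
This Hopf--Lax function is bounded, and it is Lipschitz on each set $[\epsilon,1]\times\Rd$ with a deterministic constant. It satisfies $\partial_tv_t=-|\nabla v_t|^{p'}/p'$ almost everywhere; see \cite[Section~3.3]{Evans}. By stationarity, for almost every $t$ this equation holds almost surely at $x=0$. Moreover, $v_t(0)\to\psi_0(\Lambda)$ as $t\downarrow0$, and $v_1(0)\ge\psi_1(\Lambda)$.

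Define the locally Lipschitz function
\[
	w(t)=\EE\Bigl[v_t(0)\Bigl((1-t)^p+\bigl(1-(1-t)^p\bigr)Z_0\Bigr)\Bigr].
\]
Using $Z_0\ge0$, then \eqref{eq:parts} and Young's inequality, we find for almost every $t$ that
\[
	w'(t)\le\EE\Bigl[-\frac{(1-t)^p}{p'}|\nabla v_t(0)|^{p'}+p(1-t)^{p-1}|\nabla v_t(0)|\,|F_0|\Bigr]
	\le p^{p-1}\,\EE|F_0|^p .
\]
Therefore
\[
	\int\psi_1\,\dd P'-\int\psi_0\,\dd P\le w(1)-w(0+)\le p^{p-1}\,\EE|F_0|^p .
\]
By duality, $P$ and $P'$ can be coupled at cost at most $p^p\,\EE|F_0|^p$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $d\ge3$ and $p>1$. If some transport has $\EE X^p<\infty$, then the relevant one of the conditions \eqref{eq:m2}--\eqref{eq:m4} holds.
\end{lemma}

\begin{proof}
Since $\EE X<\infty$, Theorem~\ref{thm:basis} shows that $M=\int m^{d^*}\rho(\dd m)$ is finite. This settles the case $p<d^*$.

Next let $p>d^*$, and put $Y=\Lambda(\{T\})$. As $\theta_T\Lambda$ has law $P^0$, we have $\PP(Y\in\dd m)=m\rho(\dd m)$ on $(0,\infty)$. Let $t(m)$ be the radius of a ball of volume $m/2$, and let $H(m)=t(m)^p\I\{1<m\le n\}$. Then
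\[
	\EE\bigl[H(Y)\I\{X\le t(Y)\}\bigr]\le\EE\sum_iH(m_i)\I\{|x_i|\le t(m_i)\}
	=\frac12\int H(m)\,m\,\rho(\dd m)=\frac12\EE H(Y).
\]
Hence $\EE X^p\ge\frac12\EE H(Y)$, and \eqref{eq:m4} follows on letting $n\to\infty$.

Finally, let $p=d^*$. For $m>1$, the radii $R=R(m)$ and $\ell=\ell(m)$ satisfy $\ell=R^p$ and $m\ell=\ell^d=m^{d^*}$. Put
\[
	h(x,m)=\ell\,\Bigl(\log\frac\ell{|x|\vee R}\Bigr)_+\I\{1<m\le n\},
	\qquad
	J_n=\int_{(1,n]}m^{d^*}\log(\ell/R)\,\rho(\dd m).
\]
As $\log(\ell/R)$ is a positive constant times $\log m$, we must show that $J_n$ is bounded.

We use the bounded stationary field $f_z=\sup_ih(x_i-z,m_i)$. It satisfies $\PP(f_0=0)\ge\e^{-\omega_dM}$. By Lemmas~\ref{lem:shift}(i) and~\ref{lem:mecke},
\begin{equation}\label{eq:loglower}
	\EE f_T-\EE f_0=\int m\,\EE\bigl(h(0,m)-f_0\bigr)_+\,\rho(\dd m)\ge\e^{-\omega_dM}J_n .
\end{equation}

For a bound in the other direction, let $K\ge2^p$ and
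\[
	y(x,m)=\sup_{z\in\Rd}\bigl(h(x-z,m)-h(x,m)-K|z|^p\bigr)\ge0 .
\]
Then $f_T-f_0\le KX^p+\sum_iy(x_i,m_i)$. If $|x|\le R$, then $h(\cdot,m)$ is maximal at $x$, and $y(x,m)=0$. Let $|x|>R$. For $|z|>|x|/2$,
\[
	h(x-z,m)-h(x,m)\le\ell\log(|x|/R)\le\ell\,(|x|/R)^p=|x|^p\le K|z|^p .
\]
For $|z|\le|x|/2$, the difference is at most $2\ell|z|/|x|$, and it vanishes if $|x|\ge2\ell$. Since $\beta t-Kt^p\le K^{1-d}\beta^d$ for $\beta,t\ge0$, we obtain
\[
	y(x,m)\le K^{1-d}\Bigl(\frac{2\ell}{|x|}\Bigr)^d\,\I\{R<|x|<2\ell\}\,\I\{1<m\le n\}.
\]
Integrating this bound and combining it with \eqref{eq:loglower} gives
\[
	\e^{-\omega_dM}J_n\le K\,\EE X^p+K^{1-d}\,2^dd\,\omega_d\,(J_n+M\log2).
\]
Each $J_n$ is finite. For $K$ large, independently of $n$, the term containing $J_n$ on the right can be absorbed on the left. Thus $J_n$ is bounded, which is \eqref{eq:m3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:moments}]
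For $d\le2$, every transport has $\EE X^{d/2}=\infty$, by Lemma~\ref{lem:smallp} if $d=1$ and by Theorem~\ref{thm:cluster} if $d=2$. All higher moments are then infinite too. The range $p<1\wedge(d/2)$ is covered by Lemma~\ref{lem:smallp}. For $d\ge3$, the case $p=1$ follows from Theorem~\ref{thm:basis}, since $\int_0^1m^{d^*}\rho(\dd m)\le1$. The case $p>1$ is given by Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary}.
\end{proof}

\end{document}
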